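# Decomposable Tuples and Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the adjoint of a decomposable commuting $n$-tuple of operators need not be decomposable. This answers the duality problem for Frunză's decomposable systems in the negative for every $n\ge 2$. The counterexample is a pair on a separable Hilbert space with spectrum in $\mathbb C\times\mathbb R$, so decomposability also fails to pass from the adjoint back to the tuple. The same pair shows that decomposability follows neither from Bishop's property $(\beta)$ for a tuple and its adjoint, nor from the existence of a soft sheaf model. We also determine the real affine subspaces of $\mathbb C^n$ on which duality holds: they are the totally real subspaces and the complex lines.

**Contents.** 1. Introduction. 2. Spectral capacities. 3. A pair with spectrum in a spherical shell. A. Background on joint spectra and quasi-analytic classes.

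## 1 Introduction

For a single operator on a Banach space, Frunză [Fr71, Fr76] proved that decomposability in the sense of Foiaş [Fo63] is inherited by the adjoint. His theorem is now part of a description of decomposable operators on which much of local spectral theory rests, see [LN00, Sections 1.2 and 2.5]. For a bounded operator $T$ on $X$, the following are equivalent:

1. $T$ is decomposable.
2. The adjoint $T'$ is decomposable.
3. Both $T$ and $T'$ have Bishop's property $(\beta)$.
4. For each finite open cover $(U_i)$ of $\mathbb C$, the space $X$ is a sum of closed invariant subspaces $X_i$ with $\sigma(T,X_i)\subseteq U_i$.

In 1975, Frunză [Fr75] defined decomposability for commuting $n$-tuples by means of the Taylor spectrum. The *duality problem* asks whether the adjoint of a decomposable tuple is again decomposable, see [Es84a]. To our knowledge it has remained unanswered for all $n\geq 2$.

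Let us describe where the difficulty lies. There is a natural candidate for the spectral subspace of $T'$ attached to a closed set $F$. It is a decreasing intersection of subspaces whose spectra lie in smaller and smaller neighbourhoods of $F$. An operator that is invertible on each of these subspaces is invertible on their intersection, and this settles the matter when $n=1$. For $n\geq 2$, invertibility is replaced by exactness of a Koszul complex, which need not pass to the intersection. We show that this really does obstruct duality.

**Theorem.** *There is a decomposable commuting pair $(A_1,A_2)$ on a separable Hilbert space such that $(A_1^*,A_2^*)$ is not decomposable.*

### 1.1 Outline and main results

Section 2 contains the definitions, three elementary lemmas and a sufficient condition for duality. In Section 3 we construct an explicit pair $T$ on a Hilbert space $Y$. The pair in the theorem above is $A=T^*$.

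**Theorem 1** (3.4.3, 3.5.4). *The Taylor spectrum of $T$ is contained in the shell*
$$\{(z,t)\in\mathbb C\times\mathbb R: 1\le |z|^2+t^2\le 4\}.$$
*The adjoint pair $T'$ is decomposable, and $T$ is not.*

The space $Y$ is an extension of two modules over smooth functions, glued along the unit sphere $S$ of $\mathbb C\times\mathbb R$. The proof plays two properties of $S$ against each other.

- Quasi-analytic jets along $S$ satisfy a moment condition on every horizontal circle. Therefore the vectors supported on $S$ form a subspace whose spectrum fills the ball. This prevents $T$ from being decomposable.
- If $K\subset S$ is compact and nowhere dense, then every point outside $K$ lies on a complex line that misses $K$. The spectral subspaces of $T'$ see the gluing only along such sets, and this makes $T'$ decomposable.

The example also shows that conditions 3 and 4 above no longer characterize decomposability.

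**Theorem 2** (3.6.1). *The non-decomposable pair $T$ has the following properties.*

1. *It has a closed invariant subspace for which the restriction and the quotient are both decomposable.*
2. *Both $T$ and $T'$ have property $(\beta)$.*
3. *It has a soft sheaf model.*
4. *For each finite open cover $(U_i)$ of $\mathbb C^2$, the space $Y$ is a sum of closed invariant subspaces $Y_i$ with $\sigma(T,Y_i)\subseteq U_i$.*
5. *The operator $p(T)$ is decomposable for every polynomial $p$.*

Finally, $\mathbb C\times\mathbb R$ is the smallest affine space that can carry such an example.

**Theorem 3** (3.6.2). *Let $\Lambda\subseteq\mathbb C^n$ be a real affine subspace. The following are equivalent.*

1. *Every decomposable $n$-tuple on a Banach space with spectrum in $\Lambda$ has a decomposable adjoint.*
2. *The same holds for tuples on separable Hilbert spaces.*
3. *$\Lambda$ is totally real or a complex line.*

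*In particular, the duality problem has a negative answer for every $n\geq 2$.*

### 1.2 Relation to earlier work

Eschmeier proved that decomposability of a tuple can be tested on covers by two sets [Es83], and studied the duality problem in [Es84a]. Putinar [Pu83, Pu86] showed that a decomposable tuple acts on the global sections of a soft analytic Fréchet sheaf. The resulting theory is presented in [EP96], and its history in [ACHP22]. Our use of supports follows this point of view. Putinar's results enter only in Proposition 2.3.1 and Theorem 2(2), and the proof of Theorem 1 does not depend on them.

The closest earlier counterexamples that we know are the decomposable operators of Albrecht [Al78] and Eschmeier [Es88] that are not strongly decomposable. There, too, a spectral subspace behaves worse than the ambient space, but the adjoint is decomposable by Frunză's theorem. The passage from individual to joint decomposability, to which Theorem 2(5) relates, is the subject of [Es84b].

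Several of our tools are classical. The operator $\ell$ below is a form of Spencer's operator on jets. The horizontal discs that fill $S$ are the basic example of Bishop discs [Bi65]. Lemma 2.2.3 is a Rosenblum-type argument. Proposition 2.3.1 adapts the one-variable proof of duality, and we claim no novelty for it.

## 2 Spectral capacities

### 2.1 Notation and conventions

All spaces are complex. A *tuple* is a commuting tuple $T=(T_1,\dots,T_n)$ of bounded operators on a Banach space $X$. Its *Taylor spectrum* $\sigma(T)$ is the set of $\lambda\in\mathbb C^n$ for which the Koszul complex of $T-\lambda$ is not exact. For $n=2$ this complex is
$$0\to X\to X\oplus X\to X\to 0,$$
with maps $x\mapsto(-(T_2-\lambda_2)x,(T_1-\lambda_1)x)$ and $(x_1,x_2)\mapsto\sum_j(T_j-\lambda_j)x_j$. If $M$ is a closed invariant subspace or a quotient by one, $\sigma(T,M)$ is the spectrum of the induced tuple. The spectral radius of an operator is denoted by $r(\cdot)$.

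We write $T'$ for the Banach space adjoint. On a Hilbert space, the conjugate-linear Riesz map carries $T^*$ to $T'$. Hence $T^*$ is decomposable if and only if $T'$ is. The standard facts that we use are stated in Appendix A.

**Definition 2.1.1** (Frunză [Fr75]). A *spectral capacity* for $T$ assigns to each closed set $F\subseteq\mathbb C^n$ a closed invariant subspace $E(F)$, such that:

- **(C1)** $E(\emptyset)=0$ and $E(\mathbb C^n)=X$.
- **(C2)** $E(\bigcap_kF_k)=\bigcap_kE(F_k)$ for every sequence of closed sets.
- **(C3)** $X=\sum_iE(\overline{U_i})$ for every finite open cover $(U_i)$ of $\mathbb C^n$.
- **(C4)** $\sigma(T,E(F))\subseteq F$.

The tuple is *decomposable* if it has a spectral capacity. By (C2), a spectral capacity preserves inclusions.

**Definition 2.1.2.**

1. $T$ has *property $(\beta)$* if, for each Stein open set $\Omega\subseteq\mathbb C^n$, the Koszul complex of $(T_j-\zeta_j)_j$ on $\mathcal O(\Omega,X)$ is exact except at its last term, and its last map has closed range. Here the $\zeta_j$ are the coordinates of $\Omega$.
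2. A *soft sheaf model* for $T$ is a soft sheaf $\mathcal F$ of Fréchet $\mathcal O$-modules on $\mathbb C^n$, with a topological isomorphism $X\cong\mathcal F(\mathbb C^n)$ that carries $T_j$ to multiplication by $\zeta_j$.

### 2.2 Quotients, images and intertwining maps

**Lemma 2.2.1.** *Let $E$ be a spectral capacity for $T$, and let $F,G$ be closed sets whose interiors cover $\mathbb C^n$. Then $\sigma(T,X/E(F))\subseteq G$.*

*Proof.* By (C3) and (C2), we have $X/E(F)\cong E(G)/E(F\cap G)$. Now apply (C4) and Lemma A.1(2). ∎

**Lemma 2.2.2.** *If $T$ is decomposable and $P:\mathbb C^n\to\mathbb C^m$ is a polynomial map, then $P(T)$ is decomposable.*

*Proof.* The assignment $F\mapsto E(P^{-1}(F))$ inherits (C1)–(C3) from $E$. It satisfies (C4) by Lemma A.1(4). ∎

**Lemma 2.2.3.** *Let $T$ be a tuple on $X$ and let $\mu\notin\sigma(T)$. There is an $\varepsilon>0$ with the following property. If $B$ is a tuple on a Banach space $V$ with $r(B_j-\mu_j)<\varepsilon$ for all $j$, then every bounded map $X\to V$ or $V\to X$ that intertwines $T$ and $B$ is zero.*

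*Proof.* We may assume $\mu=0$. The last Koszul map is onto, and the first is injective with closed range. By the open mapping theorem there is a $c>0$ such that each $x\in X$ satisfies
$$x=\sum_jT_jx_j\ \text{ for some } x_j \text{ with }\sum_j\|x_j\|\le c\|x\|,\qquad \|x\|\le c\max_j\|T_jx\|.$$
Put $\varepsilon=1/(2c)$. The hypothesis on $B$ gives $\|B^\alpha\|\le C\varepsilon^{|\alpha|}$ for all multi-indices $\alpha$.

If $J:X\to V$ intertwines, then $k$ applications of the first estimate give
$$\|Jx\|\le C\varepsilon^kc^k\|J\|\|x\|.$$
If $J:V\to X$ intertwines, then $k$ applications of the second give
$$\|Jv\|\le c^k\max_{|\alpha|=k}\|JB^\alpha v\|\le C\varepsilon^kc^k\|J\|\|v\|.$$
In both cases, let $k\to\infty$. ∎

### 2.3 A sufficient condition for duality

A compact set $K\subset\mathbb C^n$ is *rationally convex* if, for each $\lambda\notin K$, some polynomial vanishes at $\lambda$ and has no zero on $K$.

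**Proposition 2.3.1.** *Let $T$ be decomposable, and suppose that every compact subset of $\sigma(T)$ is rationally convex. Then $T'$ is decomposable.*

*Proof.* Let $E$ be a spectral capacity for $T$, and let $\mathcal F$ be the soft sheaf model of Theorem A.2. For $U$ open, let $X_c(U)$ be the space of global sections with support in $U$. All supports are compact. Put
$$E'(F)=X_c(\mathbb C^n\setminus F)^\perp.$$
Then (C1) is clear.

Let $x\in X_c(U_1\cup U_2)$. By softness there is a global section $x_1$ that equals $0$ near $\mathbb C^n\setminus U_1$ and equals $x$ near $\mathbb C^n\setminus U_2$. Then $x_1\in X_c(U_1)$ and $x-x_1\in X_c(U_2)$. By compactness of supports, $X_c$ therefore takes arbitrary unions to sums. This gives (C2).

Let $(U_i)$ be a finite open cover. By the sheaf axioms, the restriction $X\to\prod_i\mathcal F(U_i)$ is injective with closed range, so it is a topological embedding. It factors continuously through
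$$X\to\bigoplus_iX\big/\,\overline{X_c(\mathbb C^n\setminus\overline{U_i})}.$$
This map is thus bounded below. Its adjoint is onto, which is (C3).

For (C4), let $\lambda\notin F$ and let $N$ be the closure of $X_c(\mathbb C^n\setminus F)$. Choose a polynomial $p$ and $\delta>0$ with $p(\lambda)=0$ and $|p|>\delta$ on $F\cap\sigma(T)$. For compact $K\subseteq\mathbb C^n\setminus F$, put
$$N_K=E(K\cup\{|p|\le\delta\}).$$
The union of these spaces is $X_c(\mathbb C^n\setminus F)$. By Lemma 2.2.1 with $G=\{|p|\ge\delta/2\}$, the operator $p(T)$ is invertible on each $X/N_K$. Its inverse on $X/N_\emptyset$ therefore preserves each $N_K/N_\emptyset$, and hence preserves $N/N_\emptyset$. So $p(T)$ is invertible on $X/N$. By Lemma A.1(3) and (4), we get $\lambda\notin\sigma(T,X/N)=\sigma(T',E'(F))$. ∎

## 3 A pair with spectrum in a spherical shell

### 3.1 The construction

We use coordinates $(z,w)$ on $\mathbb C^2$, and write $t$ for the restriction of $w$ to $\mathbb C\times\mathbb R$. Put
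$$S=\{(z,t)\in\mathbb C\times\mathbb R:|z|^2+t^2=1\},\qquad R=\{\rho x: x\in S,\ 1\le\rho\le2\}.$$
In the coordinates $z=\sqrt{1-t^2}\,e^{i\theta}$, the area measure of $S$ is $dA=d\theta\,dt$. Writing $z=x_1+ix_2$, consider the vector field
$$D=z\,\partial_t-2t\,\partial_{\bar z}=(x_1\partial_t-t\partial_{x_1})+i(x_2\partial_t-t\partial_{x_2}).$$
It is a complex combination of infinitesimal rotations. Hence it acts on functions on $S$, and
$$Dz=0,\qquad Dt=z,\qquad \int_SDu\,dA=0\quad\text{for }u\in H^1(S).\tag{1}$$
Here and below, $H^1$ is the Sobolev space with one derivative in $L^2$.

**Definition 3.1.1.** Let $s$ be a formal variable. Put $L_0=1$ and $L_k=\prod_{j=1}^k\log(j+2)$. We define three separable Hilbert spaces of formal power series:
$$W=\Big\{f=\sum_{k\ge0}f_ks^k:\ \sum_k\frac{\|f_k\|^2_{H^1(S)}}{L_k^2}<\infty\Big\},$$
$$Q=\Big\{q=\sum_{k\ge0}q_ks^k:\ \sum_k\frac{\|q_k\|^2_{L^2(S)}}{(k+1)^2L_{k+1}^2}<\infty\Big\},\qquad Z=H^1([1,2];Q).$$
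We regard the coefficients of an element of $Z$ as functions on $R$, through $(\rho,x)\mapsto\rho x$. We also define three bounded maps:

1. $\tau:Z\to Q$ is evaluation at $\rho=1$. Its kernel is denoted by $Z_0$.
2. $e:Q\to Z$ is the extension that is constant in $\rho$. Thus $\tau e=\mathrm{id}$.
3. $\ell:W\to Q$ is the operator $D-z\,\partial_s$, that is,
$$(\ell f)_k=Df_k-(k+1)zf_{k+1}.$$

The weights of $Q$ are chosen so that $\ell$ and the inclusion $W\subset Q$ are bounded. Since $L_{k+m}\ge L_kL_m$, multiplication by $s^m$ has norm at most $1/L_m$ on each of $W$, $Q$ and $Z$. As $L_m^{1/m}\to\infty$, multiplication by $s$ is quasinilpotent.

Let $\mathcal A$ be the commutative algebra of series $h=\sum_kh_ks^k$ with $h_k\in C^1(R)$ and $\|h_k\|_{C^1}\le C^{k+1}$ for some $C$. Smooth functions on $\mathbb C^2$ give elements of $\mathcal A$ by restriction. Because $s$ is quasinilpotent, each $h\in\mathcal A$ acts boundedly on $W$, $Q$ and $Z$ by multiplication. The map $\tau$ is $\mathcal A$-linear, so $Z_0$ is an $\mathcal A$-submodule.

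The formula for $\ell$ also applies to $h\in\mathcal A$ restricted to $S$. It gives a series $\ell h$ with continuous coefficients of at most geometric growth. Hence $f\mapsto(\ell h)f$ is bounded from $W$ to $Q$. Comparing coefficients gives the Leibniz rule
$$\ell(hf)=h\,\ell f+(\ell h)f,\qquad h\in\mathcal A,\ f\in W.\tag{2}$$
By (1), we have $\ell z=0$ and $\ell(t+s)=0$.

**Definition 3.1.2.** Let
$$Y=\{(f,g)\in W\oplus Z:\ \ell f=\tau g\}.$$
Let $T_1$ be multiplication by $z$, and let $T_2$ be multiplication by $t+s$.

The space $Y$ is closed in $W\oplus Z$, and by (2) it is invariant under $T_1$ and $T_2$. So $T=(T_1,T_2)$ is a commuting pair on a separable Hilbert space. The projection $\pi(f,g)=f$ gives an exact sequence of $\mathbb C[z,w]$-modules
$$0\to Z_0\to Y\xrightarrow{\ \pi\ }W\to0.\tag{3}$$
It has the bounded linear splitting $f\mapsto(f,e\ell f)$. The two outer terms are $\mathcal A$-modules, but $Y$ is not an $\mathcal A$-submodule of $W\oplus Z$.

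### 3.2 Supports and cut-off operators

The *support* of a series is the closure of the union of the essential supports of its coefficients. The support of $(f,g)\in W\oplus Z$ is $\operatorname{supp}f\cup\operatorname{supp}g$. It is a compact subset of $R$. For $F\subseteq\mathbb C^2$ closed and $U\subseteq\mathbb C^2$ open, put
$$Y(F)=\{y\in Y:\operatorname{supp}y\subseteq F\},\qquad Y_c(U)=\{y\in Y:\operatorname{supp}y\subseteq U\},$$
and let $N(U)$ be the closure of $Y_c(U)$. The spaces $Y(F)$ and $N(U)$ are closed and invariant, and $N(U)\subseteq Y(\overline U)$.

We can compensate for the failure of $\mathcal A$ to act on $Y$ by a correction term.

**Definition 3.2.1.** For $h\in\mathcal A$ and $\psi\in C^\infty(\mathbb C^2)$, define a bounded operator on $W\oplus Z$ by
$$C_{h,\psi}(f,g)=\big(hf,\ hg+\psi\cdot e((\ell h)f)\big).$$

By (2) and the $\mathcal A$-linearity of $\tau$,
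$$C_{h,\psi}(f,g)\in Y\quad\text{whenever }(f,g)\in Y\text{ and }\psi=1\text{ on }\operatorname{supp}\big((\ell h)f\big).\tag{4}$$
Moreover, the support of $C_{h,\psi}y$ lies in $(\operatorname{supp}h\cap\operatorname{supp}y)\cup\operatorname{supp}\psi$.

**Lemma 3.2.2.** *For any family of open sets, $Y_c(\bigcup_iU_i)=\sum_iY_c(U_i)$.*

*Proof.* Let $y\in Y_c(\bigcup_iU_i)$. Since its support is compact, we may assume that the family is finite. Choose $\chi_i\in C_c^\infty(U_i)$ with $\sum_i\chi_i=1$ on $\operatorname{supp}y$. Choose $\psi_i\in C_c^\infty(U_i)$ equal to $1$ on $\operatorname{supp}\chi_i$. By (4), the vector $y_i=C_{\chi_i,\psi_i}y$ lies in $Y_c(U_i)$.

The first component of $y-\sum_iy_i$ is zero. So this vector lies in $Z_0$, and it has compact support in $\bigcup_iU_i$. Since $Z_0$ is an $\mathcal A$-module, a second partition of unity splits it into elements of the spaces $Y_c(U_i)$. ∎

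### 3.3 Nowhere dense subsets of the sphere

**Lemma 3.3.1.** *Let $K\subset S$ be compact and nowhere dense in $S$, and let $\lambda\in\mathbb C^2\setminus K$. Then some function*
$$p(z,w)=\alpha_1(z-\lambda_1)+\alpha_2(w-\lambda_2),\qquad\alpha_1,\alpha_2\in\mathbb C,$$
*has no zero on $K$.*

*Proof.* If $\lambda_2\notin\mathbb R$, take $p=w-\lambda_2$. Otherwise $\lambda\in\mathbb C\times\mathbb R$. The zero set of $z-\lambda_1-c(w-\lambda_2)$ in $\mathbb C\times\mathbb R$ is the real line through $\lambda$ with direction $(c,1)$. It therefore suffices to find a non-horizontal real line through $\lambda$ that misses $K$.

- If $|\lambda|>1$, the directions of the lines through $\lambda$ that miss $S$ form a non-empty open set. One of them is not horizontal.
- If $|\lambda|=1$, choose $x\in S\setminus K$ at a height different from that of $\lambda$. The line through $\lambda$ and $x$ meets $S$ only in these two points.
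- If $|\lambda|<1$, the map $\nu(x)=(x-\lambda)/|x-\lambda|$ is a homeomorphism of $S$. The union of $\nu(K)$, $-\nu(K)$ and the equator is nowhere dense. Take any direction outside it. ∎

For a compact set $K\subset S$, let $\mathcal A_K$ be the set of $h\in\mathcal A$ such that $\operatorname{supp}(\ell h)$ is disjoint from $K$. Since $\ell$ is a derivation, this is a subalgebra. It contains $z$ and $t+s$.

**Corollary 3.3.2.** *Let $K\subset S$ be compact and nowhere dense in $S$. Let $\Omega\subseteq\mathbb C^2$ be open and disjoint from $K$, and let $\lambda\in\Omega$. Then there are $h_1,h_2\in\mathcal A_K$ and $\chi\in C_c^\infty(\Omega)$ with*
$$(z-\lambda_1)h_1+(t+s-\lambda_2)h_2=1-\chi\quad\text{in }\mathcal A.\tag{5}$$

*Proof.* Take $p$ from Lemma 3.3.1. The four open sets
$$\Omega,\qquad\{p\ne0\},\qquad\{z\ne\lambda_1\}\setminus K,\qquad\{w\ne\lambda_2\}\setminus K$$
cover $\mathbb C^2$. Choose smooth functions $\chi,\chi_0,\chi_1,\chi_2$, compactly supported in these sets in this order, whose sum is $1$ on $R$. Only the second set meets $K$, so $\chi_0=1$ on a neighbourhood of $K$ in $R$. Put
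$$h_1=\frac{\alpha_1\chi_0}{p(z,t+s)}+\frac{\chi_1}{z-\lambda_1},\qquad h_2=\frac{\alpha_2\chi_0}{p(z,t+s)}+\frac{\chi_2}{t+s-\lambda_2}.$$
The fractions are expanded as geometric series in $s$. The constant term of each denominator is bounded away from zero on the support of its numerator. Hence $h_1,h_2\in\mathcal A$, and (5) holds.

Near $K$ we have $h_j=\alpha_j/p(z,t+s)$. The derivation $\ell$ annihilates $p(z,t+s)$, so it also annihilates $h_j$ there. ∎

### 3.4 The adjoint is decomposable

Let $U\subseteq\mathbb C^2$ be open, and put
$$K_U=\overline{U\cap S}\setminus U.$$
This is the boundary in $S$ of an open subset of $S$. It is therefore compact and nowhere dense in $S$.

**Lemma 3.4.1.** *The subspaces $\pi(N(U))\subseteq W$ and $N(U)\cap Z_0\subseteq Z_0$ are invariant under $\mathcal A_{K_U}$. For $\chi\in C_c^\infty(U)$, they contain $\chi W$ and $\chi Z_0$ respectively.*

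*Proof.* Let $h\in\mathcal A_{K_U}$. The compact set $\operatorname{supp}(\ell h)\cap\overline{U\cap S}$ misses $K_U$, so it lies in $U$. Choose $\psi\in C_c^\infty(U)$ equal to $1$ on this set.

For every $(f,g)\in Y_c(U)$, the support of $(\ell h)f$ lies in this same set. By (4), the bounded operator $C_{h,\psi}$ maps $Y_c(U)$ into itself. It therefore maps $N(U)$ into itself. The first claim now follows from
$$\pi(C_{h,\psi}y)=h\,\pi(y),\qquad C_{h,\psi}(0,g)=(0,hg).$$

Now let $\chi\in C_c^\infty(U)$. Clearly $\chi Z_0\subseteq Y_c(U)$. Choose $\psi\in C_c^\infty(U)$ equal to $1$ on $\operatorname{supp}\chi$. For $f\in W$, the vector $(\chi f,\psi\cdot e\ell(\chi f))$ lies in $Y_c(U)$ and projects to $\chi f$. ∎

**Proposition 3.4.2.** *For every open set $U\subseteq\mathbb C^2$,*
$$\sigma(T,Y/N(U))\subseteq\mathbb C^2\setminus U,\qquad\sigma(T,N(U))\subseteq\overline U.$$

*Proof.* Write $N=N(U)$ and $K=K_U$. From (3) we obtain exact sequences of $\mathbb C[z,w]$-modules
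$$0\to Z_0/(N\cap Z_0)\to Y/N\to W/\pi(N)\to0,\tag{6}$$
$$0\to N\cap Z_0\to N\to\pi(N)\to0.\tag{7}$$
We use them purely algebraically, so it does not matter whether $\pi(N)$ is closed. By Lemma 3.4.1, the four outer terms are $\mathcal A_K$-modules.

Let $\lambda\in U$, and apply Corollary 3.3.2 with $\Omega=U$. By Lemma 3.4.1, the function $\chi$ acts as zero on the outer terms of (6). On these terms, (5) becomes $\sum_j(T_j-\lambda_j)h_j=1$. Their Koszul complexes at $\lambda$ are exact by Lemma A.1(1). By Lemma A.1(2), so is the Koszul complex of $Y/N$.

Let $\lambda\notin\overline U$, and apply Corollary 3.3.2 with $\Omega=\mathbb C^2\setminus\overline U$. Since $N\subseteq Y(\overline U)$, the function $\chi$ now annihilates the outer terms of (7). The same argument shows that $\lambda\notin\sigma(T,N)$. ∎

**Theorem 3.4.3.** *We have $\sigma(T)\subseteq R$, and $T'$ is decomposable.*

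*Proof.* The first claim is Proposition 3.4.2 for $U=\mathbb C^2\setminus R$, because then $N(U)=0$. For the second, put
$$E'(F)=Y_c(\mathbb C^2\setminus F)^\perp\cong\big(Y/N(\mathbb C^2\setminus F)\big)'.$$
Condition (C1) is clear, and (C2) follows from Lemma 3.2.2. Condition (C4) follows from Proposition 3.4.2 and Lemma A.1(3).

For (C3), let $(U_i)$ be a finite open cover. Choose $\chi_i\in C_c^\infty(U_i)$ with sum $1$ on $R$, and put $P_i=C_{\chi_i,1}$. By (4), each $P_i$ maps $Y$ into $Y$. Since $C_{h,1}$ is linear in $h$ and $\ell1=0$, we have $\sum_iP_i=\mathrm{id}$. Also $P_iy=0$ whenever $\operatorname{supp}y$ misses $\operatorname{supp}\chi_i$. Hence each $\varphi\in Y'$ is the sum of the functionals $\varphi\circ P_i\in E'(\overline{U_i})$. ∎

### 3.5 The pair itself is not decomposable

We first show that there is only one candidate for a spectral capacity.

**Lemma 3.5.1.** *If $E$ is a spectral capacity for $T$, then $E(F)=Y(F)$ for every closed set $F$.*

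*Proof.* Let $B\subset\mathbb C^2$ be the closed ball with centre $\mu$ and radius $\delta$. Let $V_B$ be the closed subspace of $W\oplus Z$ of vectors supported in $B$. On $V_B$, the multiplier $(z-\mu_1)^k$ acts in the same way as $\eta\,(z-\mu_1)^k$. Here $\eta$ is a fixed cut-off function, equal to $1$ on $B$ and supported in the concentric ball of radius $2\delta$. Estimating $C^1$-norms shows that $z-\mu_1$ has spectral radius at most $2\delta$ on $V_B$. The same holds for $t-\mu_2$. It then holds for $t+s-\mu_2$, since $s$ is quasinilpotent and commutes with $t$. These bounds pass to the invariant subspace $Y(B)$.

Let $\mu\notin F$, so that $\mu\notin\sigma(T,E(F))$. Choose a smooth function $\chi$ supported in $B$ and equal to $1$ near $\mu$. Multiplication by $\chi$ is an intertwining map $E(F)\to V_B$. For small $\delta$ it vanishes by Lemma 2.2.3. Thus $E(F)\subseteq Y(F)$.

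Conversely, let $G$ be a closed set with $F\subseteq\operatorname{int}G$. Choose a closed set $G'$ disjoint from $F$ such that the interiors of $G$ and $G'$ cover $\mathbb C^2$. By Lemma 2.2.1, no point $\mu\in F$ lies in $\sigma(T,Y/E(G))$. By Lemma 2.2.3, the quotient map $Y(B_\mu)\to Y/E(G)$ vanishes for some closed ball $B_\mu$ around $\mu$. Lemma 3.2.2 now gives
$$Y(F)\subseteq\sum_{\mu\in F}Y(B_\mu)\subseteq E(G).$$
Since $F$ is a countable intersection of such sets $G$, condition (C2) gives $Y(F)\subseteq E(F)$. ∎

The sphere has measure zero in $R$, so no non-zero element of $Z$ is supported on it. Consequently
$$Y(S)=\{(f,0):f\in\ker\ell\}.\tag{8}$$
The next lemma is the only place where the slow growth of the weights $L_k$ is used.

**Lemma 3.5.2.** *If $f\in\ker\ell$, then $\int_0^{2\pi}zf_0\,d\theta=0$ for almost every $t\in(-1,1)$.*

*Proof.* Put $m_k(t)=\int_0^{2\pi}zf_k\,d\theta$ for $|t|<1$, and $m_k(t)=0$ otherwise. Then $\|m_k\|_{L^1(\mathbb R)}\le CL_k$, with $C$ independent of $k$.

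Let $\varphi\in C_c^\infty(\mathbb R)$. By (1) and the equation $Df_k=(k+1)zf_{k+1}$,
$$0=\int_SD\big(\varphi(t)f_k\big)\,dA=\int_{\mathbb R}\varphi'm_k\,dt+(k+1)\int_{\mathbb R}\varphi\,m_{k+1}\,dt.$$
So $m_k'=(k+1)m_{k+1}$ as distributions on the whole real line. Hence $m_0^{(k)}=k!\,m_k\in L^1(\mathbb R)$ for all $k$.

It follows that $u(t)=\int_{-\infty}^tm_0$ is smooth, vanishes for $t\le-1$, and satisfies
$$\sup_{\mathbb R}|u^{(k)}|\le\|m_0^{(k)}\|_{L^1}\le CM_k,\qquad M_k=k!\,L_k.$$
The ratios $M_k/M_{k-1}=k\log(k+2)$ increase, and the sum of their reciprocals diverges. By the Denjoy–Carleman theorem A.3, we get $u=0$. Thus $m_0=0$. ∎

**Proposition 3.5.3.** *The spectrum $\sigma(T,Y(S))$ contains the open unit ball of $\mathbb C\times\mathbb R$.*

*Proof.* Let $(z_0,t_0)$ be a point of this ball that is not in the spectrum. The constant series $1$ lies in $\ker\ell$. By (8) and the surjectivity of the last Koszul map, there are $f,\tilde f\in\ker\ell$ with
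$$1=(z-z_0)f+(t+s-t_0)\tilde f.$$
The coefficient of $s^0$ gives $1=(z-z_0)f_0+(t-t_0)\tilde f_0$ on $S$.

Choose a compact interval $I$ with $t_0$ in its interior, on which $\sqrt{1-t^2}>|z_0|$. For $t\in I$, multiply the last identity by the bounded function $z/(z-z_0)$ and integrate over $\theta$. By Lemma 3.5.2,
$$2\pi=(t-t_0)\,v(t)\quad\text{for almost every }t\in I,\qquad v(t)=\int_0^{2\pi}\frac{z\tilde f_0}{z-z_0}\,d\theta.$$
But $v\in L^2(I)$, whereas $(t-t_0)^{-1}\notin L^2(I)$. This is a contradiction. ∎

**Theorem 3.5.4.** *The pair $T$ is not decomposable.*

*Proof.* By Lemma 3.5.1, a spectral capacity would satisfy $E(S)=Y(S)$. By Proposition 3.5.3, the origin would then lie in $\sigma(T,E(S))$. This contradicts (C4). ∎

Theorems 3.4.3 and 3.5.4 prove Theorem 1. Taking $A=T^*$ gives the theorem stated at the beginning.

### 3.6 Consequences

**Theorem 3.6.1.** *The pair $T$ has the five properties listed in Theorem 2.*

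*Proof.* (1) Consider the invariant subspace $Z_0$, whose quotient is $W$. Let $V$ be either of these $\mathcal A$-modules, and let $V(F)$ be its subspace of vectors supported in $F$. Conditions (C1) and (C2) are clear, and (C3) follows from a partition of unity. For $\lambda\notin F$, apply Corollary 3.3.2 with $K=\emptyset$ and $\Omega=\mathbb C^2\setminus F$. Then $\chi V(F)=0$, so (5) and Lemma A.1(1) give (C4).

(2) By Theorem A.2, the pair $T'$ and the pairs on $Z_0$ and $W$ have property $(\beta)$. The sequence (3) splits linearly, so it stays exact after applying $\mathcal O(\Omega,-)$. The long exact sequence shows that the Koszul complex on $\mathcal O(\Omega,Y)$ is exact except at its last term.

It remains to show that the last map $\delta$ has closed range. Suppose that $\delta u_k\to y$. The range of $\delta$ for $W$ is closed. By the open mapping theorem, there is a convergent sequence $v_k\to v$ in $\mathcal O(\Omega,W)^2$ with $\delta v_k=\delta\pi u_k$. The Koszul complex for $W$ is exact in the middle, so after changing $u_k$ by a boundary we may assume $\pi u_k=v_k$.

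Let $j$ be the splitting of (3). Then $u_k-jv_k\in\mathcal O(\Omega,Z_0)^2$, and $\delta(u_k-jv_k)\to y-\delta jv$. The range of $\delta$ for $Z_0$ is closed, so it contains $y-\delta jv$. Hence $y$ is in the range of $\delta$.

(3) For $U\subseteq\mathbb C^2$ open, let $\mathcal F(U)$ consist of the pairs of series $(f,g)$, with coefficients defined on $U\cap S$ and $U\cap R$, such that:

- $(\chi f,\chi g)\in W\oplus Z$ for all $\chi\in C_c^\infty(U)$;
- $\ell f=\tau g$ on $U\cap S$.

The second condition makes sense because $\ell$ and $\tau$ are local. With the seminorms $\|(\chi f,\chi g)\|$, this is a Fréchet sheaf, and $\mathcal F(\mathbb C^2)=Y$.

A function $\varphi\in\mathcal O(U)$ acts through its Taylor series $\varphi(z,t+s)=\sum_k\partial_w^k\varphi(z,t)s^k/k!$. This series is annihilated by $\ell$. Cauchy's estimates show that $\chi\,\varphi(z,t+s)\in\mathcal A$ for $\chi\in C_c^\infty(U)$, and that the action is continuous.

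To prove softness, let $(f,g)$ be a section over a neighbourhood $U$ of a closed set $F$. Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $F\cap R$. Then choose $\psi\in C_c^\infty(\mathbb C^2\setminus F)$ equal to $1$ on $\operatorname{supp}(\ell\chi)$. The formula for $C_{\chi,\psi}(f,g)$ defines an element of $Y$ that agrees with $(f,g)$ near $F$.

(4) Choose open sets $V_i$ that cover $R$ and satisfy $\overline{V_i}\subseteq U_i$. Put $Y_i=N(V_i)$, and apply Lemma 3.2.2 and Proposition 3.4.2.

(5) By Theorem 3.4.3 and Lemma 2.2.2, the operator $p(T)'=p(T')$ is decomposable. Since $Y$ is reflexive, its adjoint is $p(T)$. This is decomposable by Frunză's one-variable theorem [Fr76]. ∎

A real affine subspace of $\mathbb C^n$ is *totally real* if it contains no complex line.

**Theorem 3.6.2.** *The three conditions of Theorem 3 are equivalent.*

*Proof.* Clearly (1) implies (2).

Assume (3). By Proposition 2.3.1, it suffices to show that compact subsets of $\Lambda$ are rationally convex. After a complex affine change of coordinates, either $\Lambda\subseteq\mathbb R^n$ or $\Lambda=\mathbb C\times\{0\}$. In each case, given $\lambda\in\mathbb C^n$, the following polynomial vanishes at $\lambda$ and at no other point of $\Lambda$.

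- If $\Lambda\subseteq\mathbb R^n$, take $\zeta_j-\lambda_j$ when some $\lambda_j$ is not real, and $\sum_j(\zeta_j-\lambda_j)^2$ otherwise.
- If $\Lambda=\mathbb C\times\{0\}$, take $\zeta_j-\lambda_j$ when $\lambda_j\ne0$ for some $j\geq2$, and $\zeta_1-\lambda_1$ otherwise.

So (1) holds.

Suppose that (3) fails. Then the direction space of $\Lambda$ contains a complex line $\mathbb Ca$ and a vector $b\notin\mathbb Ca$. Fix $c\in\Lambda$ and put $\iota(z,w)=c+za+wb$. This is an injective complex affine map $\mathbb C^2\to\mathbb C^n$ with $\iota(\mathbb C\times\mathbb R)\subseteq\Lambda$.

By Theorem 3.4.3 and Lemma 2.2.2, the tuple $\iota(T')$ on the separable Hilbert space $Y'$ is decomposable. Its spectrum lies in $\iota(R)\subseteq\Lambda$, and its adjoint is $\iota(T)$. The map $\iota$ has a complex affine left inverse. If $\iota(T)$ were decomposable, Lemma 2.2.2 would therefore make $T$ decomposable, contrary to Theorem 3.5.4. So (2) fails. ∎

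## A Background on joint spectra and quasi-analytic classes

**Lemma A.1.** *Statements (1) and (2) concern commuting linear maps on arbitrary vector spaces. Statements (3) and (4) concern tuples on Banach spaces.*

1. *If $\sum_j(T_j-\lambda_j)B_j=1$ for linear maps $B_j$ that commute with all $T_i$, then the Koszul complex of $T-\lambda$ is exact.*
2. *In a short exact sequence of $\mathbb C[\zeta_1,\dots,\zeta_n]$-modules, if two of the three Koszul complexes at $\lambda$ are exact, then so is the third.*
3. *$\sigma(T')=\sigma(T)$.*
4. *$\sigma(P(T))=P(\sigma(T))$ for every polynomial map $P:\mathbb C^n\to\mathbb C^m$.*

*Proof.* See [Ta70a], [Ta70b] and [EP96, Chapter 2]. ∎

**Theorem A.2.** *Let $T$ be a tuple with a spectral capacity $E$. Then $T$ has property $(\beta)$. Moreover, $T$ has a soft sheaf model supported on $\sigma(T)$, in which $E(F)$ is the space of global sections supported in $F$.*

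*Proof.* See [Pu83], [Pu86] and [EP96, Chapter 6]. ∎

**Theorem A.3** (Denjoy–Carleman). *Let $(M_k)$ be a positive sequence with $M_0=1$. Suppose that $M_k/M_{k-1}$ is non-decreasing and that $\sum_kM_{k-1}/M_k=\infty$. Let $u\in C^\infty(\mathbb R)$ satisfy $\sup|u^{(k)}|\le CM_k$ for all $k$. If $u$ vanishes to infinite order at some point, then $u=0$.*

*Proof.* See [Ru87, Theorem 19.11]. ∎

## References

[ACHP22] E. Albrecht, R. E. Curto, M. Hartz and M. Putinar, *Jörg Eschmeier's mathematical work*, arXiv:2207.14752.

[Al78] E. Albrecht, *On two questions of I. Colojoară and C. Foiaş*, Manuscripta Math. 25 (1978).

[Bi65] E. Bishop, *Differentiable manifolds in complex Euclidean space*, Duke Math. J. 32 (1965).

[EP96] J. Eschmeier and M. Putinar, *Spectral Decompositions and Analytic Sheaves*, London Math. Soc. Monographs (N.S.) 10, Clarendon Press, 1996.

[Es83] J. Eschmeier, *Equivalence of decomposability and 2-decomposability for several commuting operators*, Math. Ann. 262 (1983).

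[Es84a] J. Eschmeier, *Some remarks concerning the duality problem for decomposable systems of commuting operators*, in: Spectral Theory of Linear Operators and Related Topics, Oper. Theory Adv. Appl. 14, Birkhäuser, 1984.

[Es84b] J. Eschmeier, *Are commuting systems of decomposable operators decomposable?*, J. Operator Theory 12 (1984), 213–219.

[Es88] J. Eschmeier, *A decomposable Hilbert space operator which is not strongly decomposable*, Integral Equations Operator Theory 11 (1988).

[Fo63] C. Foiaş, *Spectral maximal spaces and decomposable operators in Banach space*, Arch. Math. 14 (1963).

[Fr71] Şt. Frunză, *A duality theorem for decomposable operators*, Rev. Roumaine Math. Pures Appl. 16 (1971).

[Fr75] Şt. Frunză, *The Taylor spectrum and spectral decompositions*, J. Funct. Anal. 19 (1975).

[Fr76] Şt. Frunză, *Spectral decomposition and duality*, Illinois J. Math. 20 (1976).

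[LN00] K. B. Laursen and M. M. Neumann, *An Introduction to Local Spectral Theory*, London Math. Soc. Monographs (N.S.) 20, Clarendon Press, 2000.

[Pu83] M. Putinar, *Spectral theory and sheaf theory I*, in: Dilation Theory, Toeplitz Operators, and Other Topics, Oper. Theory Adv. Appl. 11, Birkhäuser, 1983.

[Pu86] M. Putinar, *Spectral theory and sheaf theory II*, Math. Z. 192 (1986).

[Ru87] W. Rudin, *Real and Complex Analysis*, third edition, McGraw-Hill, 1987.

[Ta70a] J. L. Taylor, *A joint spectrum for several commuting operators*, J. Funct. Anal. 6 (1970).

[Ta70b] J. L. Taylor, *The analytic-functional calculus for several commuting operators*, Acta Math. 125 (1970).
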